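# Imaging the Full Spin State of Spinor Bose Gases Using Off-Axis Holography

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that spin-dependent off-axis holography can image the complete density matrix of a spin-1 Bose gas, rather than two of its Zeeman components. In a tilted static field, three holograms taken along one axis, a third of a Larmor period apart, determine all nine components without control pulses. For a transparent cloud the inversion is exact at arbitrarily large phase shifts, provided the retardance stays below the sharp threshold $\pi$. We also derive a sum rule that limits the spin information gained per scattered photon in any single-pass measurement with coherent light. For weak birefringence and absorption, our sequence is optimal among off-axis methods for density and magnetization, and within 12% of optimal in variance for the nematic tensor.

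## I. Introduction

The local state of a spin-1 Bose gas is a $3\times3$ density matrix. It comprises the density, three components of the magnetization, and five components of the nematic tensor [1]. The nematic tensor carries the order of antiferromagnetic sodium condensates [2], so following their textures in real time requires more than a magnetization image. Stern-Gerlach methods can read out several noncommuting spin observables in one run [3], but they destroy the sample.

Dispersive imaging preserves the sample, and sequences of phase-contrast images have yielded the vector magnetization of rubidium condensates [4]. Carusotto and Mueller showed that birefringence also reveals the nematic components transverse to the probe [5]. A conference abstract has described polarization imaging of populations and coherences [6]. Blaznik *et al.* introduced spin-dependent off-axis holography (SOAH), which records both polarization components of one probe and resolves two spin components at a time in sodium [7]. Complete optical state reconstruction has been demonstrated without spatial resolution, using time-dependent control fields [8] or a series of differently rotated preparations [9]. The unavoidable cost in spontaneous emission has been established for density measurements [10, 11].

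In this paper we obtain the full density matrix from the minimum number of SOAH frames, with an exact inversion for optically thick clouds. We then extend the limit of Refs. [10, 11] to the whole spin state and show that the method nearly reaches it. Two ingredients are borrowed: the dielectric tensor of Ref. [5], and stroboscopic probing in a field along $(1,1,1)$, which Behbood *et al.* used to measure the three components of a collective spin [12]. To our knowledge, the nine-component inversion, the sum rule and the optimality results are new.

## II. Methods

### A. Imaging

Let $\psi_i$ annihilate an atom with zero spin projection along axis $i$, where $(x,y,z)=(1,2,3)$. The probe travels along $z$. The column density matrix $\rho_{ij}=\int\langle\psi_i^\dagger\psi_j\rangle\,dz$ has trace $n$ and splits into parts of rank $K=0,1,2$:

$$
\rho^{(0)}=\frac n3\mathbb 1,\qquad \rho^{(1)}=\frac{\rho-\rho^T}{2},\qquad \rho^{(2)}=\frac{\rho+\rho^T}{2}-\rho^{(0)}. \tag{1}
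$$

These are the density, the magnetization and the nematic tensor.

As in Refs. [5, 7], we treat the gas as a linear dielectric crossed by straight rays, with $\rho$ a classical parameter and Zeeman shifts negligible in the optical response. The density profile along a ray is arbitrary, but we take the spin state to be constant along it. This last assumption is unnecessary to first order in the birefringence. The transmitted field is

$$
\mathbf E_{\rm out}=e^{iM}\mathbf E_{\rm in},\qquad M=PXP,\qquad X=\frac{\sigma_\lambda}{2}\sum_K a_K\rho^{(K)}, \tag{2}
$$

where $P$ projects on the $xy$ plane and $\sigma_\lambda=3\lambda^2/2\pi$. The single-transition tensors of Ref. [5] give

$$
a_0=\frac{f_0}{3}+f_1+\frac{5f_2}{3},\quad
a_1=\frac{f_0}{3}+\frac{f_1}{2}-\frac{5f_2}{6},\quad
a_2=\frac{f_0}{3}-\frac{f_1}{2}+\frac{f_2}{6}. \tag{3}
$$

Here $f_{F'}=\sum bg$ runs over the excited levels with angular momentum $F'$. For a level with detuning $\delta$ and linewidth $\Gamma$, $g=-1/(2\delta/\Gamma+i)$, and $b$ is its branching ratio to $F=1$. In sodium, $b=1,\frac56,\frac12$ for $F'=0,1,2$ on the $D_2$ line, and $b=\frac16,\frac12$ for $F'=1,2$ on the $D_1$ line [13].

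The quantity $1+2if_{F'}$ is an elastic $S$-matrix element, so unitarity requires $|f_{F'}|^2\le\operatorname{Im}f_{F'}$ for any atom. Expanding Eq. (3) gives

$$
\sum_K(2K+1)|a_K|^2=\sum_{F'}(2F'+1)|f_{F'}|^2\le\sum_{F'}(2F'+1)\operatorname{Im}f_{F'}=3\operatorname{Im}a_0. \tag{4}
$$

Equality holds when no atoms are scattered out of $F=1$. The total cross-section of an unpolarized atom is $\sigma_\lambda\operatorname{Im}a_0/3$. Since the medium is passive, $\|e^{isM}\|\le1$ for $s\ge0$.

Far from the $D_2$ hyperfine structure, $a_0:a_1:a_2=6:1:0$, which reproduces Table I of Ref. [7]. The nematic tensor is then invisible, and $m=0$ atoms cannot be distinguished from an equal mixture of $m=\pm1$. We instead choose a frequency at which all three $a_K$ are nonzero (Sec. III D).

### B. Probe Sequence

The probe is polarized along $x$, and the bias field points along $(1,1,1)$. Three short pulses are separated by a third of the Larmor period. We assume that precession is the only spin dynamics during the sequence.

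A rotation by $120^\circ$ about the field permutes the axes cyclically. In an order set by the sense of precession, the pulses therefore see the blocks

$$
M_j=\begin{pmatrix}X_{jj}&X_{j,j+1}\\X_{j+1,j}&X_{j+1,j+1}\end{pmatrix},\qquad j=1,2,3\pmod 3. \tag{5}
$$

The two reference beams of SOAH recover both components of the transmitted field. After normalization to an empty frame, the data are

$$
\begin{pmatrix}u_j\\v_j\end{pmatrix}=e^{iM_j}\begin{pmatrix}1\\0\end{pmatrix}. \tag{6}
$$

In the frame of the atoms, the three pulses are polarized along $x$, $y$ and $z$. For weak birefringence, the total scattering and the first-order light shift are thus proportional to $\operatorname{tr}X$ and independent of the spin state.

We also use a *paired* sequence, in which each Larmor phase is probed with both $x$ and $y$ polarization. It measures the full matrices $e^{iM_j}$, as in Jones phase microscopy [14].

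## III. Spin Reconstruction and Sensitivity

### A. Spin Imaging

Consider first the dispersive regime, in which the $a_K$ are real and $X$ is Hermitian. For a thin cloud, $u_j=1+iX_{jj}$ and $v_j=iX_{j+1,j}$, so the three frames supply every entry of $X$. Decomposing $X$ as in Eq. (1) gives

$$
\rho=\frac{2}{\sigma_\lambda}\sum_K\frac{X^{(K)}}{a_K}. \tag{7}
$$

Two frames contain only eight real numbers per pixel, so three is the minimum.

Condensates produce phase shifts of several radians, for which Eq. (6) is nonlinear. Define the retardance $\theta$ of a frame as the difference between the eigenvalues of $M_j$. We now prove the following.

*If $\theta<\pi$ throughout all three frames, the holograms determine $\rho$ uniquely, however large the common phase shift.*

Drop the index $j$ and write $M=\mu+H$, with $H$ traceless. The eigenvalues of $H$ are $\pm t$, where $t=\theta/2<\pi/2$. With $h=H_{11}$,

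$$
u=e^{i\mu}\Big(\cos t+ih\frac{\sin t}{t}\Big),\qquad v=ie^{i\mu}\frac{\sin t}{t}M_{21}. \tag{8}
$$

Since $\cos t>0$, we can write $u=re^{i\varphi}$ with $r>0$, $\varphi=\mu+\gamma$ and $|\gamma|<\pi/2$. The phase $\varphi$ is continuous and vanishes outside the cloud, so ordinary phase unwrapping determines it. Only $\gamma$ remains unknown, and Eq. (8) becomes

$$
\cos t=r\cos\gamma,\qquad h(\gamma)=r\sin\gamma\,\frac{t}{\sin t},
$$

$$
M_{11}=\varphi-\gamma+h,\qquad M_{22}=\varphi-\gamma-h,\qquad M_{21}=-ie^{-i(\varphi-\gamma)}\frac{t}{\sin t}\,v. \tag{9}
$$

Using $dt/d\gamma=r\sin\gamma/\sin t$, we find

$$
h'=\xi+(1-\xi)\,t\cot t,\qquad \xi=\frac{r^2\sin^2\gamma}{\sin^2t}. \tag{10}
$$

Because $r\le1$, we have $0\le\xi\le1$ and hence $t\cot t\le h'\le1$. (For $r=1$, simply $h=\gamma$.)

Choose $t_0<\pi/2$ larger than $t$ in all three frames, and restrict $\gamma$ to the interval $r\cos\gamma\ge\cos t_0$. There $M_{22}$ decreases strictly with $\gamma$. Equation (9) therefore defines a known function $M_{11}=G(M_{22})$, with slope

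$$
0\le G'=\frac{1-h'}{1+h'}\le\kappa=\frac{1-t_0\cot t_0}{1+t_0\cot t_0}<1. \tag{11}
$$

Extend $G$ by constants beyond its interval. The three frames give $X_{jj}=G_j(X_{j+1,j+1})$, so

$$
X_{11}=G_1\big(G_2(G_3(X_{11}))\big). \tag{12}
$$

The right-hand side is a contraction of the real line with constant $\kappa^3$. It has exactly one fixed point, to which iteration converges from any starting value. This fixes the diagonal of $X$, then each $\gamma_j$, and then the off-diagonal entries through Eq. (9). Any two solutions with $\theta<\pi$ admit a common $t_0$ and therefore coincide. Equation (7) completes the reconstruction.

The threshold is sharp. Take $X_{jj}=\mu$ and $X_{j+1,j}=\frac\pi2e^{-i\mu}$, which corresponds to a positive $\rho$ when $\mu/a_0$ is large. Then $\theta=\pi$, while $u_j=0$ and $v_j=i$ for every $\mu$.

The condition can be checked in advance. Each $2\times2$ block of $\rho$ is positive with trace at most $n$, so its eigenvalues differ by at most $n$. The real and imaginary parts of its traceless part enter $X$ with factors $a_2$ and $a_1$. For every spin state, therefore,

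$$
\theta\le\tfrac12\sigma_\lambda n\max(|a_1|,|a_2|). \tag{13}
$$

If the gas has no Zeeman coherences, *one hologram gives all three populations* $n_m$. The Zeeman states along the field are $(1,e^{2\pi im/3},e^{4\pi im/3})/\sqrt3$. The diagonal entries of $X$ are then equal, so $\gamma=0$ and $t=\arccos r$ in Eq. (9). The populations follow from

$$
\varphi=\frac{\sigma_\lambda a_0}{6}n,\qquad
M_{21}=\frac{\sigma_\lambda}{2}\Big[a_2\frac{2n_0-n_+-n_-}{6}-ia_1\frac{n_+-n_-}{2\sqrt3}\Big]. \tag{14}
$$

When absorption matters, the paired sequence gives an exact inversion for complex $a_K$. Unwrapping $\det e^{iM}=e^{2i\mu}$ yields $\mu$. The principal matrix logarithm of $e^{-i\mu}e^{iM}$ equals $iH$ whenever $|\operatorname{Re}t|<\pi$. Equation (7) then applies at any absorption, for retardances below $2\pi$.

### B. Sensitivity Limit

Consider a uniform resolution element of area $A$. Expand $A\rho=\sum_\alpha x_\alpha\tau_\alpha$ in nine Hermitian matrices of definite rank, with $\operatorname{tr}\tau_\alpha\tau_\beta=\delta_{\alpha\beta}$. For a locally unbiased estimator, let $V_K$ be the summed variance of the $2K+1$ coordinates of rank $K$. The sum $V=V_0+V_1+V_2$ is the mean squared error of the matrix $A\rho$.

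We allow any number of coherent pulses, each crossing the cloud once, with any frequency and polarization. The spins may be rotated between pulses, the choices may be adaptive, and the transmitted light may be measured in any way. If the wavelengths differ, $\sigma_\lambda$ denotes its largest value.

Normalize $|\mathbf E|^2$ to the photon number. Let $\mathbf E(s)=e^{isM}\mathbf E_{\rm in}$ be the field after a fraction $s$ of the column, and let $\bar N=\int_0^1|\mathbf E(s)|^2ds$. We define the dose of a pulse, the total dose and three spectral weights by

$$
\eta_p=\frac{\sigma_\lambda\bar N}{3A}\operatorname{Im}a_0,\qquad \eta=\sum_p\eta_p,\qquad w_K=\sum_p\eta_p\frac{|a_K|^2}{\operatorname{Im}a_0}. \tag{15}
$$

Thus $\eta$ is the number of photons that an unpolarized atom would scatter. Equation (4) implies

$$
w_0+3w_1+5w_2\le3\eta. \tag{16}
$$

The transmitted pulse is a coherent state, with quantum Fisher information $Q_{\alpha\beta}=4\operatorname{Re}(\partial_\alpha\mathbf E_{\rm out}^\dagger\partial_\beta\mathbf E_{\rm out})$ [15]. For $\tau_\alpha$ of rank $K$,

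$$
\partial_\alpha\mathbf E_{\rm out}=\frac{i\sigma_\lambda a_K}{2A}\int_0^1e^{i(1-s)M}P\tau_\alpha\mathbf E(s)\,ds .
$$

Passivity and the Cauchy-Schwarz inequality give, at any optical thickness,

$$
Q_{\alpha\alpha}\le\frac{\sigma_\lambda^2|a_K|^2}{A^2}\int_0^1|P\tau_\alpha\mathbf E(s)|^2ds. \tag{17}
$$

For every transverse unit vector $\mathbf e$, real or complex,

$$
\sum_{\alpha\in K}|P\tau_\alpha\mathbf e|^2=\tfrac13,\ \tfrac12,\ \tfrac76\qquad\text{for }K=0,1,2. \tag{18}
$$

The first value follows from $\tau=\mathbb 1/\sqrt3$. For $K=1$ take $\tau_l\mathbf e=i\hat{\mathbf l}\times\mathbf e/\sqrt2$, of which only $l=z$ survives the projection. By completeness, all nine matrices together contribute $1$ for each of the two output polarizations, which leaves $2-\frac13-\frac12=\frac76$ for $K=2$. These are the forward weights of scalar, antisymmetric and symmetric light scattering [16].

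A spin rotation only changes the basis within each rank, so it leaves Eq. (18) unchanged. Fisher information adds over pulses and cannot increase under measurement. Summing over pulses, with expectation values in the adaptive case, we find that $Q_K=\sum_{\alpha\in K}Q_{\alpha\alpha}$ obeys

$$
Q_0\le\frac{\sigma_\lambda}{A}w_0,\qquad Q_1\le\frac{3\sigma_\lambda}{2A}w_1,\qquad Q_2\le\frac{7\sigma_\lambda}{2A}w_2 .
$$

Combining this with Eq. (16) yields the sum rule

$$
\boxed{\,Q_0+2Q_1+\tfrac{10}{7}Q_2\le\frac{3\sigma_\lambda\eta}{A}\,} \tag{19}
$$

Density, magnetization and nematic order thus share one budget, which is independent of the level structure. Keeping only $Q_0$ gives an atom-number variance of at least $A/\sigma_\lambda\eta$, the limit of Refs. [10, 11].

The quantum Cramér-Rao bound [15] gives $V_K\ge\sum_{\alpha\in K}1/Q_{\alpha\alpha}\ge(2K+1)^2/Q_K$. Hence

$$
V_0\ge\frac{A}{\sigma_\lambda w_0},\qquad V_1\ge\frac{6A}{\sigma_\lambda w_1},\qquad V_2\ge\frac{50A}{7\sigma_\lambda w_2}. \tag{20}
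$$

Under the constraint (16), Cauchy-Schwarz shows that the sum is smallest for $w_0:w_1:w_2=1:\sqrt2:\sqrt{10/7}$. Therefore

$$
V\ge C_*\frac{A}{\sigma_\lambda\eta},\qquad C_*=\frac13\Big(1+3\sqrt2+5\sqrt{\tfrac{10}7}\Big)^2\approx41.95. \tag{21}
$$

Off-axis detection extracts half of $Q$. With a strong reference $R$, the mean count density is $I=|Re^{i\mathbf q\cdot\mathbf r}+E|^2$. The Poisson information $\int\partial_\alpha I\,\partial_\beta I/I$ averages over the fringes to $2\operatorname{Re}(\partial_\alpha E^*\partial_\beta E)$. The bounds (20) and (21) therefore double for every off-axis method.

We assume below that each polarization and pulse has its own region of an ideal sensor. If $L$ equal references share the same pixels, their shot noise adds and the variances grow by a further factor $L$. In Ref. [7], $L=2$.

### C. Sensitivity of the Sequence

We evaluate the noise to leading order in retardance and absorption, at arbitrary common phase. In the frame of the atoms, let paired pulses arrive along directions $\mathbf k$, sharing $N$ photons equally, with $\langle\mathbf k\mathbf k^T\rangle=\mathbb 1/3$. This condition holds for three or more equally spaced Larmor phases.

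For a variation $\Delta$ of $A\rho$, put $Y=\sum_Ka_K\Delta^{(K)}$ and $P_{\mathbf k}=\mathbb 1-\mathbf k\mathbf k^T$. In the Hilbert-Schmidt norm,

$$
\|P_{\mathbf k}YP_{\mathbf k}\|^2=\|Y\|^2-|Y\mathbf k|^2-|Y^\dagger\mathbf k|^2+|\mathbf k^TY\mathbf k|^2 .
$$

The Fisher information is then the quadratic form

$$
Q(\Delta)=\frac{N\sigma_\lambda^2}{2A^2}\big\langle\|P_{\mathbf k}YP_{\mathbf k}\|^2\big\rangle
=\frac{N\sigma_\lambda^2}{2A^2}\Big[\tfrac13\|Y\|^2+\big\langle|\mathbf k^TY\mathbf k|^2\big\rangle\Big]. \tag{22}
$$

For the unpaired three-pulse sequence, $Q(\Delta)=(N\sigma_\lambda^2/3A^2)\sum_j(|Y_{jj}|^2+|Y_{j+1,j}|^2)$. This equals Eq. (22) for three phases when the $a_K$ are real.

Different ranks decouple, because $\mathbf k^T\tau\mathbf k$ vanishes for $K=1$ and averages to zero for $K=2$. In a basis that diagonalizes the last term of Eq. (22),

$$
Q_{\alpha\alpha}=\frac{\sigma_\lambda w_K}{2A}(1+3\nu_\alpha),\qquad \nu_\alpha=\langle(\mathbf k^T\tau_\alpha\mathbf k)^2\rangle. \tag{23}
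$$

Here $\nu=\frac13$ for $K=0$ and $\nu=0$ for $K=1$. With a strong reference the data are Gaussian and linear in $\Delta$, so least squares attains the covariance $2Q^{-1}$:

$$
V_0=\frac{2A}{\sigma_\lambda w_0},\qquad V_1=\frac{12A}{\sigma_\lambda w_1},\qquad V_2=\frac{2cA}{\sigma_\lambda w_2},\qquad c=\sum_{\alpha\in K=2}\frac{2}{1+3\nu_\alpha}. \tag{24}
$$

Three choices of directions are of interest.

- **Three Larmor phases.** The two diagonal matrices have $\nu=\frac13$ and the three off-diagonal ones have $\nu=0$, so $c=8$.
- **Five Larmor phases $\phi$.** In a basis adapted to the field, $\mathbf k^T\tau\mathbf k$ takes the values $0$, $\frac23\cos\phi$, $\frac23\sin\phi$, $\frac{\sqrt2}3\cos2\phi$ and $\frac{\sqrt2}3\sin2\phi$. These are orthogonal over the five phases, with $\nu=0,\frac29,\frac29,\frac19,\frac19$, so $c=37/5$.
- **The six axes of an icosahedron**, which require additional spin rotations. They reproduce spherical averages of quartic polynomials [17], so every $\nu=\frac2{15}$ and $c=50/7$.

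Comparison with twice Eq. (20) gives the optimality statement.

*For a given probe frequency and dose, no off-axis method measures the density or the magnetization better than our sequence. Its nematic variance exceeds the optimum by at most 12% with three phases, and by at most 3.6% with five.*

Repeating the sequence at several frequencies adds the $w_K$, so the statement also holds for any probe spectrum.

At finite retardance without absorption, write $\partial e^{iM}=ie^{iM}\int_0^1e^{-isM}\partial M\,e^{isM}ds$. In the eigenbasis of $M$, the integral preserves the diagonal of $\partial M$ and multiplies the other entries by a factor of modulus $\sin t/t$. The Cramér-Rao variances of a paired sequence therefore grow by at most $(t/\sin t)^2$, evaluated at the largest $t$.

The factor of two from off-axis detection can be removed in principle. For a thin dispersive cloud, the cross-polarized outputs of a pair are proportional to $iM_{21}$ and $iM_{21}^*$. Overlapping them on a balanced beam splitter gives $i\sqrt2\operatorname{Re}M_{21}$ and $-\sqrt2\operatorname{Im}M_{21}$. These two modes and the two co-polarized modes each vary in a single quadrature, so homodyne detection attains $Q$.

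It follows that $C_*$ is the best constant valid for all level structures. For a model atom with three closed lines $F'=0,1,2$, the detunings can be chosen large with any ratios of the $f_{F'}$. Equation (3) is invertible, so the optimal ratios of the $w_K$ can be realized with equality in Eq. (16). The icosahedral directions with this receiver then approach Eq. (21).

### D. Detuning Dependence

At a single frequency, three Larmor phases give $V=2CA/\sigma_\lambda\eta$, with

$$
C=\operatorname{Im}a_0\Big(\frac1{|a_0|^2}+\frac6{|a_1|^2}+\frac8{|a_2|^2}\Big). \tag{25}
$$

Near an isolated $F'=0$ line, $a_K=g/3$ and $C=45$. Five phases lower this to $43.2$, which is 3% above $C_*$. Table I evaluates Eq. (25) for sodium.

**Table I.** Error constant for sodium, using $\Gamma/2\pi=9.8$ MHz and hyperfine splittings of 188.9 MHz ($D_1$) and 15.8 and 34.3 MHz ($D_2$) [13]. The last column is the value of $\sigma_\lambda n$ below which Eq. (13) guarantees $\theta<\pi$.

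| Probe frequency | $C$ | Range of $\sigma_\lambda n$ |
|---|---|---|
| $D_2$, resonant with $F'=0$ (paired) | 52 | thin clouds only |
| $D_1$, 47 MHz above $F'=1$ | $2.2\times10^2$ | $2.7\times10^2$ |
| $D_1$, 350 MHz below $F'=1$ | $4.9\times10^3$ | $2.4\times10^3$ |
| $D_2$, 350 MHz below $F'=1$, as in Ref. [7] | $2.2\times10^5$ | $1.2\times10^3$ |

The small hyperfine splitting of sodium thus does not prevent nematic imaging, but it favors the $D_1$ line for dense clouds. As an estimate, take $\sigma_\lambda n=10^3$, $A=(10\ \mu\mathrm m)^2$ and $\eta=0.01$ at the third frequency in Table I. The retardance is at most about 1.3 rad, the absorption is about 3%, and the relative error $\sqrt V/nA$ is about 4%.

At 30 mG the Larmor period is 48 μs, so microsecond pulses are short enough and the quadratic Zeeman phase is negligible. The frames can be deflected onto separate strips of the sensor, or multiplexed by reference angle at the noise cost given above. The nematic light shift, neglected in our model, imprints a phase $\eta|a_2|/(2\operatorname{Im}a_0)\approx0.02$ rad per pulse.

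## IV. Conclusion

We have extended SOAH from two spin components to the full spin-1 density matrix, using one imaging axis, one probe frequency and a static field. Three holograms are necessary, and for a transparent cloud they are sufficient whenever the retardance is below $\pi$. The sum rule (19) fixes the smallest scattering cost of such a measurement, and the sequence comes close to the corresponding off-axis limit.

These results hold within the linear dielectric model and have not been tested experimentally. The model omits atomic projection noise and measurement back-action. The bound does not cover squeezed light, multiple passes, fluorescence detection, or spin manipulations other than rotations. Within this scope, the method makes the magnetic and nematic textures of a single condensate accessible to repeated imaging.
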